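\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\epsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Nm}{N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
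\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the proportion of elliptic curves with large analytic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05, Secondary 11G40, 11M26, 11N35}
\keywords{elliptic curve, analytic rank, trace formula, bilinear form, GRH}

\begin{abstract}
Under GRH for elliptic $L$-functions, we show that the proportion of elliptic curves over $\bQ$ with analytic rank at least $R$ is $O(R^{-(7/18-\eps)R})$, uniformly in the height, and we give explicit bounds for every $R\geq 4$. The previous best exponent was $2/9$. The main input is an unconditional estimate for bilinear forms in Frobenius traces, of total length up to $X^{7/9-\eps}$, for curves of height at most $X$. Over a number field, assuming modularity as well, we obtain the exponent $5/18$ in every degree.
\end{abstract}

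\maketitle

\section{Introduction}\label{Intro}

This article concerns how rarely an elliptic curve $E$ over $\bQ$ has large analytic rank $r_E$. Let $\cE(X)$ be the set of elliptic curves of naive height at most $X$, and put
\[
P(r_E\geq R)=\limsup_{X\to\infty}\frac{|\{E\in\cE(X): r_E\geq R\}|}{|\cE(X)|}.
\]
The Hermite polynomials are defined by $\exp(xt-t^2/2)=\sum_{j\geq0}\He_j(x)t^j/j!$.

\begin{theorem}\label{rank-dist}
Assume GRH for elliptic $L$-functions.
\begin{enumerate}
\item Let $n$ be a positive integer, and suppose that $x=\sqrt3\left(R-\frac12-\frac{18n}{7}\right)$ is positive. Then $P(r_E\geq R)\leq (2n-1)!!\,x^{-2n}$. If $x$ is larger than every zero of $\He_n$, then
\[
P(r_E\geq R)\leq\Bigg(\sum_{j=0}^n\frac{\He_j(x)^2}{j!}\Bigg)^{-1}.
\]
\item For every $\eps>0$, uniformly for $X\geq1$ and $R\geq1$,
\[
|\{E\in\cE(X): r_E\geq R\}|\ll_\eps R^{-\left(\frac7{18}-\eps\right)R}\,|\cE(X)|.
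\]
\end{enumerate}
\end{theorem}

The zeros of $\He_n$ are at most $2\sqrt{n-1}$, and evaluating the bound in (1) gives the following.

\begin{corollary}
Under GRH for elliptic $L$-functions, $P(r_E\geq R)$ is at most the entry in the third column below. The last two columns show, rounded, the earlier bounds.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline
$R$ & $n$ & Theorem \ref{rank-dist} & Phillips--Sharma \cite{PS} & Cho--Jeong \cite{CJ}\\ \hline
$4$ & $1$ & $0.279$ & -- & --\\
$5$ & $1$ & $0.0823$ & -- & --\\
$6$ & $1$ & $0.0375$ & $0.33$ & --\\
$8$ & $2$ & $7.2\cdot10^{-3}$ & $3.7\cdot10^{-2}$ & --\\
$12$ & $3$ & $8.1\cdot10^{-5}$ & $6.8\cdot10^{-3}$ & $6.5\cdot10^{-2}$\\
$15$ & $3$ & $2.4\cdot10^{-6}$ & $3.6\cdot10^{-4}$ & $1.6\cdot10^{-2}$\\
$20$ & $5$ & $3.4\cdot10^{-9}$ & $1.2\cdot10^{-5}$ & $4.8\cdot10^{-3}$\\
$22$ & $5$ & $2.3\cdot10^{-10}$ & $2.1\cdot10^{-6}$ & $3.5\cdot10^{-3}$\\
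$25$ & $6$ & $3.6\cdot10^{-12}$ & $3.1\cdot10^{-7}$ & $5.1\cdot10^{-4}$\\
$35$ & $9$ & $2.3\cdot10^{-18}$ & $6.3\cdot10^{-11}$ & $1.5\cdot10^{-5}$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\begin{remark}
(1) Heath-Brown \cite[Theorem 2]{Hea} proved the uniform bound $O((3R/2)^{-R/12})$. The explicit bound of Cho and Jeong \cite[Theorem 1.1]{CJ} uses the $2n$-th moment of a sum over primes and requires $R>9n$. The strongest earlier statement that we know is \cite[Theorem 1.3]{PS}, which also assumes GRH for symmetric squares. Over $\bQ$ it is the first inequality of Theorem \ref{rank-dist}(1) with $9n/2$ in place of $18n/7$, and it yields $P(r_E\geq R)\leq R^{-(2/9+o(1))R}$.

(2) For the smallest ranks there are arithmetic methods. Bhargava, Skinner and Zhang \cite{BSZ} show unconditionally that $P(r_E\geq2)<0.34$. The Selmer converse announced in \cite{OA}, together with \cite{BS}, would lower this to $0.1625$, which is better than our entry for $R=4$. These methods do not distinguish between analytic ranks larger than $1$.

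(3) We use the Riemann hypothesis only for the curves being counted. Thus Theorem \ref{rank-dist} is an unconditional bound for the proportion of curves that have $r_E\geq R$ and satisfy the Riemann hypothesis.

(4) The expected truth is $P(r_E\geq2)=0$. We do not prove this, nor that $P(r_E\geq R)=0$ for any $R$. In Section \ref{trace}, the Dirichlet polynomials in the critical range are already estimated on average as well as the Lindel\"of hypothesis predicts. A larger exponent along these lines would need cancellation between different characters.
\end{remark}

The same computation bounds the moments of the analytic rank.

\begin{theorem}\label{moment}
Assume GRH for elliptic $L$-functions. For every positive integer $n$,
\[
\limsup_{X\to\infty}\frac1{|\cE(X)|}\sum_{E\in\cE(X)}r_E^{2n}\leq\sum_{i=0}^n\binom{2n}{2i}\frac{(2i)!}{6^i\,i!}\left(\frac{18n}7+\frac12\right)^{2n-2i}.
\]
\end{theorem}

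So the second and fourth moments are at most $9.768$ and $1078$, and by Cauchy--Schwarz the third is at most $103$. The bounds of \cite{CJ,PS} for the second and third moments are $90.584$ and $2758$.

Let $P_F$ be the analogue of $P$ over a number field $F$ of degree $d$. Phillips and Sharma bound $P_F(r_E\geq R)$ with the exponent $2/(9d)$. The easier part of our argument removes the loss in $d$.

\begin{theorem}\label{fields}
Assume that all elliptic curves over $F$ are modular and that their $L$-functions satisfy GRH. Then $P_F(r_E\geq R)\ll_{F,\eps}R^{-(5/18-\eps)R}$ for all $R\geq1$ and $\eps>0$.
\end{theorem}

To state the estimate behind Theorem \ref{rank-dist}, we fix the model. As in \cite{CJ}, we identify $\cE(X)$ with the set of curves $y^2=x^3+ax+b$, where $(a,b)\in\bZ^2$ satisfies
\[
|a|\leq A:=X^{1/3},\qquad |b|\leq B:=X^{1/2},\qquad 4a^3+27b^2\neq0,
\]
and no prime $p$ has both $p^4\mid a$ and $p^6\mid b$. For any $(a,b)\in\bZ^2$ and any prime $p\geq5$, put
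\[
\lambda(p)=\lambda_{a,b}(p)=-\frac1{\sqrt p}\sum_{x\bmod p}\leg{x^3+ax+b}{p}.
\]
Then $|\lambda(p)|\leq2$, and on $\cE(X)$ this is the normalized $p$-th coefficient of $L(s,E)$. For squarefree $c$ prime to $6$ we put $\lambda(c)=\prod_{p\mid c}\lambda(p)$.

We write $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-x\xi)\,dx$, and $\|\cdot\|$ is the $\ell^2$-norm. A \emph{weight} is an even Schwartz function $w\geq0$ such that $w\geq1$ on $[-1,1]$ and $\widehat w$ has compact support. Given a weight, let
\[
\av{f}_X=X^{-5/6}\sum_{a,b\in\bZ}w(a/A)\,w(b/B)\,f(a,b).
\]

\begin{theorem}\label{traceF}
Fix a weight $w$ and $\delta>0$. Let $\alpha,\beta$ be complex sequences supported on squarefree integers prime to $6$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha$ is supported on $[1,X^{2/9-\delta}]$, $\beta$ is supported on $[1,X^{5/9-\delta}]$, and $\|\alpha\|,\|\beta\|\leq1$;
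\item[(b)] $\alpha$ and $\beta$ are supported on $[1,X^{7/18-\delta}]$, and $|\alpha_m|,|\beta_m|\leq m^{-1/2}$ for all $m$.
\end{enumerate}
Then, unconditionally,
\begin{equation}\label{bilinear}
\sum_{\substack{(m,n)=1\\ mn>1}}\alpha_m\beta_n\av{\lambda(mn)}_X\ll_{w,\delta}X^{-\delta/2}.
\end{equation}
\end{theorem}

For a sum over a single prime, the admissible length was $X^{5/9}$ in the work of Brumer \cite{Bru} and $X^{2/3}$ in that of Heath-Brown \cite{Hea}. Young \cite{Y} reached $X^{7/9}$ under GRH for Dirichlet $L$-functions (see also \cite{Y2} for sums over integers), and Baier and Zhao \cite{BZ} reached $X^{7/10}$ without it. Our proof starts as theirs do. Poisson summation and reciprocity are used as in \cite{Hea}, the expansion in Dirichlet characters is from \cite{Y}, and mean value theorems and the quadratic large sieve were brought to this problem in \cite{BZ}. The new step is to dualize the cubic variable, merge the short dual variable with $m$, and count the solutions of the resulting congruence. For bilinear forms this recovers Young's range with no hypothesis.

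Two other ideas are borrowed. Centered moments were used to bound orders of vanishing by Hughes and Miller \cite{HM}. Replacing powers by elementary symmetric polynomials is a standard device for variables with limited independence \cite{SSS}. Here it has the advantage that only squarefree moduli occur.

Section \ref{counting} contains the lemmas on weighted counts. Theorem \ref{traceF} is proved in Section \ref{trace}, and Theorems \ref{moment}, \ref{rank-dist} and \ref{fields} are proved in Section \ref{distribution}.

\section{Counting elliptic curves with smooth weights}\label{counting}

\subsection{The minimality condition}
Only upper bounds are needed, so we may replace $\cE(X)$ by a slightly larger weighted family.

\begin{lemma}\label{measure}
Let $0<\eps<1$. There are a weight $w$, a number $z\geq3$ and, for large $X$, probability measures $\bP_X$ on $\bZ^2$, with expectation $\bE_X$, having the following properties.
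\begin{enumerate}
\item Each point of $\cE(X)$ has mass at least $(1-\eps)/|\cE(X)|$.
\item If $f$ is a function of finitely many $\lambda(p)$ with $p>z$, then $\bE_Xf=\sum_dc_d\av{f}_{X/d^{12}}$. The sum is finite, and the constants $c_d$ do not depend on $X$ or $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are weights with $\widehat w(0)$ arbitrarily close to $2$. To get one, take a small $\eta>0$ and convolve $(1+\eta)\mathbf 1_{[-1-\eta,1+\eta]}$ with a sufficiently concentrated even non-negative Schwartz function of integral $1$ whose Fourier transform has compact support.

Let $\Pi=\prod_{p\leq z}p$. Give $(a,b)$ the non-negative mass
\[
w(a/A)w(b/B)\sum_{d\mid\Pi,\ d^4\mid a,\ d^6\mid b}\mu(d),
\]
which is at least $1$ on $\cE(X)$. Since $\lambda_{d^4a,d^6b}(p)=\lambda_{a,b}(p)$ for $p\nmid d$, the integral of $f$ is $X^{5/6}\sum_{d\mid\Pi}\mu(d)d^{-10}\av f_{X/d^{12}}$. By Poisson summation, the total mass for large $X$ is $\widehat w(0)^2X^{5/6}\prod_{p\leq z}(1-p^{-10})$. We divide by it. Since $|\cE(X)|\sim4X^{5/6}/\zeta(10)$ by \cite[Lemma 4.3]{Bru}, property (1) holds when $z$ is large and $\widehat w(0)$ is close to $2$.
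\end{proof}

\subsection{Averages of Frobenius traces}

\begin{lemma}\label{squares}
Let $0\leq\gamma_p\ll\log p/(p\log X)$, let $y\leq X^{2/5}$, and put $G=\sum_{z<p\leq y}\gamma_p(\lambda(p)^2-1)$. Then $G=O(1)$ and $\bE_XG\to0$ as $X\to\infty$. If $y\leq X^{1/5}$, then also $\bE_XG^2\to0$.
\end{lemma}

\begin{proof}
The first claim follows from $\sum_{p\leq y}\gamma_p\ll1$. For the others it is enough to treat $\av{\cdot}_X$, since the argument is unchanged when $A$ and $B$ are divided by constants. The sum $\sum_{b\bmod p}\big(\frac{(b+u)(b+v)}p\big)$ is $p-1$ if $u\equiv v$ and $-1$ otherwise. Therefore
\[
\sum_{b\bmod p}\lambda_{a,b}(p)^2=|\{(x_1,x_2)\in\mathbb F_p^2:\ x_1\neq x_2,\ x_1^2+x_1x_2+x_2^2+a=0\}|,
\]
which is $p+O(1)$ when $p\nmid a$. So the mean of $\lambda_{a,b}(p)^2-1$ over $b$ modulo $p$ is $O(p^{-1}+\mathbf 1_{p\mid a})$. Put $\theta(a)=\sum_{z<p\leq y}\gamma_p(p^{-1}+\mathbf 1_{p\mid a})$.

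If $f$ has period at most $X^{2/5}$ and $X$ is large, then $\sum_bw(b/B)f(b)$ equals $\widehat w(0)B$ times the mean of $f$, by Poisson summation. We apply this to each term of $G$, and to each term of $G^2$ when $y\leq X^{1/5}$. By the Chinese remainder theorem, the weighted averages over $b$ are $O(\theta(a))$ and $O(\theta(a)^2+\sum\gamma_p^2)$ respectively. Now $\theta(a)=O(1)$, its weighted average over $a$ is $\ll\sum\gamma_p(p^{-1}+A^{-1})\to0$, and $\sum\gamma_p^2\to0$.
\end{proof}

For prime moduli the next identity is the starting point of \cite{Hea} and \cite{Y}.

\begin{lemma}\label{poisson}
Let $c>1$ be squarefree and prime to $6$. Then
\[
\av{\lambda(c)}_X=\left(1+\leg{-1}c\right)\frac{\mu(c)}c\sum_{\substack{k\geq1\\(k,c)=1}}\leg kc\widehat w\Big(\frac{kB}c\Big)\sum_{h\in\bZ}e\Big(\frac{h^3\bar c}{k^2}-\frac{h^3}{ck^2}\Big)\widehat w\Big(\frac{hA}c\Big),
\]
where $c\bar c\equiv1\pmod{k^2}$.
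\end{lemma}

\begin{proof}
We have $\lambda_{a,b}(c)=\mu(c)c^{-1/2}\sum_{x\bmod c}\big(\frac{x^3+ax+b}c\big)$. By Poisson summation,
\[
\av{\lambda(c)}_X=\sum_{h,k}\widehat w\Big(\frac{hA}c\Big)\widehat w\Big(\frac{kB}c\Big)S(h,k),\qquad S(h,k)=\frac1{c^2}\sum_{a,b\bmod c}\lambda_{a,b}(c)\,e\Big(\frac{ah+bk}c\Big).
\]
For fixed $x$, the sum over $b$ is the Gauss sum $\varepsilon_c\sqrt c\,(\frac kc)\,e(-k(x^3+ax)/c)$, where $\varepsilon_c=1$ or $i$ according as $c\equiv1$ or $3\pmod4$. The sum over $a$ then forces $h\equiv kx\pmod c$. Hence
\begin{equation}\label{fourier}
S(h,k)=\frac{\mu(c)\varepsilon_c}c\leg kc e\Big(-\frac{h^3\bar k^2}c\Big)
\end{equation}
if $(k,c)=1$, and $S(h,k)=0$ otherwise. Now combine $k$ with $-k$, and use the reciprocity law $\bar k^2/c+\bar c/k^2\equiv1/(ck^2)\pmod1$.
\end{proof}

\section{A bilinear Frobenius trace formula}\label{trace}

In this section we prove Theorem \ref{traceF}. Let $\eps>0$ be small in terms of $\delta$. We write $f\lesssim g$ for $f\ll X^{O(\eps)}g$, where the constant in the exponent is absolute. A quantity is negligible if it is $O(X^{-100})$.

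\subsection{Gauss sums and mean values}
For a character $\chi$ modulo $q$, put $\tau_l(\chi)=\sum_{x\bmod q}\chi(x)e(lx/q)$. If $(v,q)=1$, then $\tau_{lv}(\chi)=\bar\chi(v)\tau_l(\chi)$. By orthogonality, $\varphi(q)|\tau_l(\chi)|^2\leq\sum_{v\bmod q}|\tau_{lv}(\chi)|^2\leq q\varphi(q)(l,q)$. Thus
\begin{equation}\label{gauss}
|\tau_l(\chi)|\leq\sqrt{q\,(l,q)},
\end{equation}
whether or not $\chi$ is primitive. For $T\geq1$ we write
\[
\bM f=\frac1{T\varphi(q)}\sum_{\chi\bmod q}\int_{-T}^Tf(\chi,t)\,dt,\qquad Q=qT.
\]

\begin{lemma}\label{meanvalue}
Let $1\leq M_1,L_1\leq X$, let $\cA=\sum_{m\leq M_1}a_m\bar\chi(m)m^{it}$, and let $\cL=\sum_{L_1\leq l<2L_1}\bar\chi(l^3)l^{3it}$. Then
\begin{align}
\bM|\cA|^2&\ll(1+M_1/Q)\,\|a\|^2,\label{mv1}\\
\bM|\cL\cA|^2&\lesssim(1+L_1^3M_1/Q)\,L_1\|a\|^2,\label{mv2}\\
\bM|\cL\cA|^2&\lesssim(1+L_1^4/Q+L_1M_1/Q)\,L_1M_1\max_m|a_m|^2.\label{mv3}
\end{align}
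\end{lemma}

\begin{proof}
Majorize $\mathbf 1_{[-T,T]}(t)$ by a constant times $\big(\sin(t/2T)/(t/2T)\big)^2$ and use orthogonality. This gives $\bM|\cA|^2\ll\sum|a_ma_{m'}|$, summed over the pairs with
\begin{equation}\label{pairs}
(mm',q)=1,\qquad m\equiv m'\pmod q,\qquad|\log(m/m')|\leq1/T.
\end{equation}
These pairs have $|m-m'|\leq M_1/T$, and \eqref{mv1} follows. The polynomial $\cL\cA$ has length at most $8L_1^3M_1$, so \eqref{mv1} and the divisor bound give \eqref{mv2}.

For \eqref{mv3}, we count the quadruples $(l,l',m,m')$ such that the pair $(l^3m,l'^3m')$ satisfies \eqref{pairs}. Write $l=r\ell$ and $l'=r\ell'$ with $(\ell,\ell')=1$. As $(r,q)=1$, we have
\[
\ell^3m-\ell'^3m'=jq,\qquad|j|\leq(2L_1/r)^3M_1/Q.
\]
By the divisor bound, there are $\lesssim L_1M_1$ quadruples with $j=0$. Given $r,\ell,\ell'$ and $j\neq0$, the integer $m$ lies in one class modulo $\ell'^3\geq(L_1/r)^3$, and it determines $m'$. So the number of quadruples with $j\neq0$ is
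\[
\ll\sum_{r<2L_1}\Big(\frac{L_1}r\Big)^2\,\frac{L_1^3M_1}{r^3Q}\Big(1+\frac{r^3M_1}{L_1^3}\Big)\ll\frac{L_1^5M_1+L_1^2M_1^2}Q.\qedhere
\]
\end{proof}

Heath-Brown's quadratic large sieve \cite[Theorem 1]{Hea2} states that
\[
\sum_{j\leq Y}\Big|\sum_{n\leq N}b_n\leg nj\Big|^2\ll_\eps(YN)^\eps(Y+N)\|b\|^2,
\]
where $j$ and $n$ run over odd squarefree integers. Write a general $j\geq1$ as $2^ir^2j_1$ with $i\in\{0,1\}$ and $j_1$ odd and squarefree, and use quadratic reciprocity. For $Y,N\ll X$ and $b$ supported on odd squarefree integers, we obtain
\begin{equation}\label{qls}
\sum_{1\leq j\leq Y}\Big|\sum_{n\leq N}b_n\leg jn\Big|^2\lesssim\sum_{r\leq\sqrt Y}\Big(\frac Y{r^2}+N\Big)\|b\|^2\ll(Y+\sqrt YN)\|b\|^2.
\end{equation}

\subsection{The dual sum}
At the cost of a factor $(\log X)^2$, we assume that $\alpha$ and $\beta$ are supported on $[M,2M)$ and $[N,2N)$, where $M,N$ are powers of $2$ and $C:=MN>1$. Exchanging the sequences if necessary, we assume that $M\leq N$. Then
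\begin{equation}\label{ranges}
C\leq X^{7/9-2\delta},\qquad N\leq X^{5/9},\qquad M\leq X^{7/18},\qquad\text{and $M\leq X^{2/9}$ in case (a)}.
\end{equation}
Put
\[
H=C/A,\qquad K=C/B,\qquad L=K^2/H=CX^{-2/3}.
\]
We insert Lemma \ref{poisson} with $c=mn$. Only $k\leq c_0K$ can contribute, where $c_0$ depends on $w$. The factors $\mu(mn)$ and $(\frac{-1}{mn})$ can be absorbed into $\alpha_m\beta_n$.

Sort the sum over $h$ according to $g=(h,k)$, and write
\[
k=gs,\qquad q=s^2.
\]
After replacing $h$ by $gh$, the part belonging to $g$ is
\[
\sum_{(h,q)=1}e\Big(\frac{gh^3\bar c}q\Big)\Phi(h),\qquad\Phi(x)=e\Big(-\frac{gx^3}{cq}\Big)\widehat w\Big(\frac{gxA}c\Big).
\]
For $(v,q)=1$ we have $e(gv/q)=\varphi(q)^{-1}\sum_\chi\tau_g(\bar\chi)\chi(v)$. By Poisson summation in $h$ modulo $q$, the last sum equals
\begin{equation}\label{dual}
\frac1{q\varphi(q)}\sum_{\chi\bmod q}\tau_g(\bar\chi)\bar\chi(c)\sum_{l\in\bZ}\tau_l(\chi^3)\,\widehat\Phi(l/q).
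\end{equation}

Next we isolate the dependence of $\widehat\Phi$ on $c$. Put $V=(K/k)^{2/3}$ and $\rho=(Cq/g)^{1/3}$. Then
\begin{equation}\label{scales}
V\gg1,\qquad g\rho V=H,\qquad\rho/q=gV^2/L.
\end{equation}
Let $u=c/C\in[1,4)$, and fix $U\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,4]$. The substitution $x=\rho u^{1/3}v$ gives
\[
\frac1c\,\widehat w\Big(\frac{kB}c\Big)\widehat\Phi\Big(\frac lq\Big)=\frac\rho C\int_\bR G\Big(u,\frac vV\Big)\,e\Big(-v^3-\frac{l\rho u^{1/3}}qv\Big)dv,
\]
where $G(u,v)=U(u)u^{-2/3}\,\widehat w\big(k/(Ku)\big)\,\widehat w(vu^{-2/3})$. The function $G$ is supported in a fixed compact subset of $(0,\infty)\times\bR$, and each of its derivatives is $O(1)$ uniformly in $k$. By Mellin inversion in $u$,
\[
G(u,v)=\int_\bR W_\xi(v)\,u^{i\xi}\frac{d\xi}{1+\xi^2},
\]
where $W_\xi$ is supported in a fixed interval and each of its derivatives is $O(1)$ uniformly in $\xi$ and $k$. We move the integral over $\xi$ outside all the sums, fix $\xi$, and absorb $u^{i\xi}$ into $\alpha_m\beta_n$. The new coefficients have the same absolute values and still do not depend on $k$. It remains to bound
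\begin{equation}\label{Sigma}
\Sigma=\frac1C\sum_{gs\leq c_0K}\frac\rho{q\varphi(q)}\sum_{\chi\bmod q}\tau_g(\bar\chi)\sum_{l\in\bZ}\tau_l(\chi^3)\sum_{(m,n)=1}\alpha_m\beta_n\leg{gs}{mn}\bar\chi(mn)\,J\Big(\frac{l\rho}q\Big(\frac{mn}C\Big)^{1/3}\Big),
\end{equation}
where $J(y)=\int W_\xi(v/V)e(-v^3-yv)\,dv$. For each fixed $j\geq0$,
\begin{gather}
J(0)\ll1,\qquad\int_\bR|J(y)|^2dy\ll V,\qquad J^{(j)}(y)\ll V^{j+1},\label{J1}\\
J(y)\ll V(V|y|)^{-j}\qquad\text{for }|y|\geq X^\eps V^2.\label{J2}
\end{gather}
The first bound holds because $\int_0^xe(-v^3)dv$ is bounded and $W_\xi$ has bounded variation. The second is Plancherel's theorem, and the third is trivial. For \eqref{J2}, replace $v$ by $Vv$ and integrate by parts repeatedly: the phase $V^3v^3+Vyv$ has derivative $\asymp V|y|$ and higher derivatives $O(V^3)$.

Finally we remove the condition $(m,n)=1$. Put $\psi(n)=(\frac{gs}n)\bar\chi(n)n^{it}$ for odd $n$, and let
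\[
\cD(\chi,t)=\sum_{(m,n)=1}\alpha_m\beta_n\psi(mn),\qquad\cA_d=\sum_m\alpha_{dm}\psi(m),\qquad\cB_d=\sum_n\beta_{dn}\psi(n).
\]
Let $\mathsf b_d=(\sum_n|\beta_{dn}|^2)^{1/2}$. Let $\mathsf a_d=(\sum_m|\alpha_{dm}|^2)^{1/2}$ in case (a), and $\mathsf a_d=d^{-1/2}$ in case (b). In both cases $\sum_m|\alpha_{dm}|^2\ll\mathsf a_d^2$, and
\begin{equation}\label{mobius}
|\cD|\leq\sum_{d<2M}|\cA_d\cB_d|,\qquad\sum_{d<2M}\mathsf a_d\mathsf b_d\lesssim1.
\end{equation}
The first inequality is M\"obius inversion. The second follows from Cauchy--Schwarz and the divisor bound in case (a), and from $\mathsf b_d\ll d^{-1/2}$ in case (b).

\subsection{The terms with $l=0$}
Call their contribution $\Sigma_0$. The sum $\tau_0(\chi^3)$ is $\varphi(q)$ if $\chi^3$ is the principal character $\chi_0$, and it is $0$ otherwise. There are $\lesssim1$ characters with $\chi^3=\chi_0$. Each satisfies $\chi(1+3sv)=\chi(1+sv)^3=1$ for every integer $v$. Replacing $x$ by $x(1+3sv)$ in $\tau_g(\bar\chi)$ and averaging over $v$ modulo $s$, we find that $\tau_g(\bar\chi)=0$ unless $s\mid3g$.

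Write $3g=sj$, so that $j\leq3c_0K/s^2$. Then $\rho=(3Cs/j)^{1/3}$, and \eqref{gauss} gives $|\tau_g(\bar\chi)|/q\leq((j,s)/s)^{1/2}$. Hence
\[
\Sigma_0\ll C^{-2/3}\sum_ss^{-1/6}\sum_{\chi^3=\chi_0}\ \sum_{j\leq3c_0K/s^2}j^{-1/3}(j,s)^{1/2}|\cD(\chi,0)|.
\]
Fix $s$ and $\chi$, and consider a dyadic range $Y\leq j<2Y$. Since $9gs=3js^2$, we have $(\frac{gs}n)\bar\chi(n)=(\frac{3j}n)\bar\chi(n)$ for $(n,6)=1$. Also $Y\ll K\leq N^2$. So \eqref{qls} gives $\sum_j|\cB_d|^2\lesssim\sqrt YN\mathsf b_d^2$. Trivially $\cA_d\ll\sqrt M\mathsf a_d$ and $\sum_j(j,s)\lesssim Y$. By Cauchy--Schwarz and \eqref{mobius},
\[
\sum_{Y\leq j<2Y}j^{-1/3}(j,s)^{1/2}|\cD(\chi,0)|\lesssim Y^{-1/3+1/2+1/4}C^{1/2}=Y^{5/12}C^{1/2}.
\]
Therefore
\begin{equation}\label{zero}
\Sigma_0\lesssim C^{-1/6}\sum_{s\leq c_0K}s^{-1/6}\Big(\frac K{s^2}\Big)^{5/12}\lesssim C^{-1/6}K^{5/12}=(CX^{-5/6})^{1/4}\leq X^{-1/72-\delta/2}.
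\end{equation}

\subsection{The terms with $l\neq0$}
Call their contribution $\Sigma_1$. Write $l=\pm l_0l_1$, where $(l_1,s)=1$ and every prime factor of $l_0$ divides $s$. Then $\tau_l(\chi^3)=\bar\chi(l_1^3)\tau_{\pm l_0}(\chi^3)$. We split the sum into blocks, in each of which $g$, $s$, the sign and $l_0$ are fixed and $l_1$ runs over a dyadic range $[L_1,2L_1)$. In a block, the argument of $J$ is $\pm y$ with $y_0\leq y\leq4y_0$, where by \eqref{scales}
\[
y_0=l_0L_1\rho/q=gl_0L_1V^2/L.
\]
By \eqref{J2}, up to a negligible error we may keep only the blocks with
\begin{equation}\label{trunc}
gl_0L_1\leq X^\eps L.
\end{equation}
For given $g$ and $s$ there are $\lesssim1$ such blocks, since the number of $l_0\leq X$ is at most $X^\eps\prod_{p\mid s}(1-p^{-\eps})^{-1}$.

By Mellin inversion,
\[
J(\pm y)U(y/y_0)=\int_\bR f(t)y^{3it}dt,\qquad f(t)=\frac3{2\pi}\int_0^\infty J(\pm y)U(y/y_0)y^{-3it}\frac{dy}y.
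\]
Cauchy--Schwarz and \eqref{J1} give $f(t)\ll(V/y_0)^{1/2}$. Integration by parts and \eqref{J1} give $f(t)\ll_jV((1+Vy_0)/|t|)^j$. As $y_0\leq X^\eps V^2$, we may restrict to $|t|\leq T:=X^{2\eps}V^3$, with a negligible error. Note that
\[
Q=qT=X^{2\eps}K^2/g^2.
\]
The factor $y^{3it}$ is $(l_1^3mn)^{it}$ times a number of modulus $1$ independent of $l_1,m,n$. By \eqref{gauss} and \eqref{scales}, the block contributes
\[
\ll\frac\rho{Cq}\sqrt{qg}\,\sqrt{ql_0}\,\Big(\frac V{y_0}\Big)^{1/2}T\,\bM|\cL\cD|=\frac TC\Big(\frac{Hq}{L_1}\Big)^{1/2}\bM|\cL\cD|,
\]
with $\cL$ as in Lemma \ref{meanvalue}.

We bound $\bM|\cL\cA_d\cB_d|$ by Cauchy--Schwarz, keeping $\cL$ with $\cA_d$. By \eqref{mv1}, we have $\bM|\cB_d|^2\ll(1+g^2N/K^2)\mathsf b_d^2$. We claim that
\begin{equation}\label{LA}
\bM|\cL\cA_d|^2\lesssim(1+gLM/K^2)\,L_1\mathsf a_d^2.
\end{equation}
Apply Lemma \ref{meanvalue} with $M_1=2M/d$, using \eqref{ranges} and \eqref{trunc}. In case (a) the claim follows from \eqref{mv2}, because $L_1^3M/Q\lesssim L^3M/K^2=CM/X\leq1$. In case (b) it follows from \eqref{mv3}, because $L_1^4/Q\lesssim L^4/K^2=C^2X^{-5/3}\leq1$ and $L_1M/Q\lesssim gLM/K^2$.

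Since $T\sqrt q=X^{2\eps}K^2/(g^2s)$, it follows from \eqref{mobius} and \eqref{LA} that the block contributes
\[
\lesssim\frac{\sqrt H}{Cg^2s}\big(K+g\sqrt N\big)\big(K+\sqrt{gLM}\big).
\]
Summing over $s\leq c_0K$ and $g\leq X^\eps L$, we get
\[
\Sigma_1\lesssim\frac{\sqrt HK}C\big(K+\sqrt N+\sqrt{LM}\big)+\frac{\sqrt HL}{\sqrt C}.
\]
By \eqref{ranges}, each of $K$, $\sqrt N$ and $\sqrt{LM}$ is at most $X^{5/18}$, while
\[
\frac{\sqrt HK}C=C^{1/2}X^{-2/3}\leq X^{-5/18-\delta},\qquad\frac{\sqrt HL}{\sqrt C}=CX^{-5/6}\leq X^{-\delta}.
\]
Thus $\Sigma_1\lesssim X^{-\delta}$. Together with \eqref{zero}, this proves Theorem \ref{traceF}. \qed

\section{The distribution of analytic ranks}\label{distribution}

For parameters $y\geq2$ and $z\geq3$, put
\[
\kappa_p=\frac{2\log p}{\sqrt p\,\log y}\Big(1-\frac{\log p}{\log y}\Big)_+,\qquad\kappa_p'=\frac{2\log p}{p\log y}\Big(1-\frac{2\log p}{\log y}\Big)_+,
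\]
and define functions on $\bZ^2$ by
\[
x_p=-\kappa_p\lambda(p),\qquad Z=\sum_{p>z}x_p,\qquad Y=\sum_{p>z}\kappa_p'\big(2-\lambda(p)^2\big).
\]
Then $\kappa_p\leq\frac12p^{-1/2}$, $\kappa_p\ll1/\log y$ and $Y=O(1)$. By Mertens' theorem, as $y\to\infty$,
\begin{equation}\label{mertens}
\sum_p\kappa_p^2\to4\int_0^1u(1-u)^2du=\frac13,\qquad\sum_p\kappa_p'\to2\int_0^{1/2}(1-2u)\,du=\frac12.
\end{equation}

Let $E\in\cE(X)$ satisfy the Riemann hypothesis. The explicit formula with the Fej\'er kernel \cite[(2.1)]{Hea} gives
\[
r_E\leq\frac{\log N_E}{\log y}-\sum_{p\geq5}\big(\kappa_p\lambda(p)+\kappa_p'\,\widehat a_E(p^2)\big)+O\Big(\frac1{\log y}\Big),
\]
with an absolute constant. Here $N_E\ll X$ is the conductor, and $\widehat a_E(p^2)$ is $\lambda(p)^2-2$ at good primes and $\lambda(p)^2$ at bad primes. Bounding the primes $p\leq z$ trivially, we obtain
\begin{equation}\label{explicit}
r_E\leq\frac{\log X}{\log y}+Y+Z+O\Big(\frac{\sqrt z}{\log y}\Big).
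\end{equation}

Let $\pi_i=\sum_{p>z}x_p^i$, so that $\pi_1=Z$. Define $S_j$, which is $j!$ times an elementary symmetric polynomial, by
\begin{equation}\label{generating}
\sum_{j\geq0}S_j\frac{t^j}{j!}=\prod_{p>z}(1+x_pt)=\exp\Big(\sum_{i\geq1}(-1)^{i-1}\frac{\pi_it^i}i\Big).
\end{equation}
Let $\alpha^{[j]}_m=\prod_{p\mid m}(-\kappa_p)$ if $m$ is a product of $j$ distinct primes larger than $z$, and $\alpha_m^{[j]}=0$ otherwise. This sequence is supported on $m\leq y^j$, and $|\alpha_m^{[j]}|\leq m^{-1/2}$. If $j=j_1+j_2$, then
\begin{equation}\label{split}
S_j=j_1!\,j_2!\sum_{(m_1,m_2)=1}\alpha^{[j_1]}_{m_1}\alpha^{[j_2]}_{m_2}\lambda(m_1m_2).
\end{equation}

\subsection{Proof of Theorem \ref{moment}}
Fix $0<\eps<1$, and take $z$ and $\bP_X$ from Lemma \ref{measure}. Let $\cN$ be a standard normal random variable.

\begin{proposition}\label{gaussian}
Fix $n\geq1$ and $0<\nu<\frac7{18n}$, and let $y=X^\nu$. As $X\to\infty$, we have $Y\to\frac12$ in probability, and $\bE_Xf(\sqrt3Z)\to\bE f(\cN)$ for every polynomial $f$ of degree at most $2n$.
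\end{proposition}

\begin{proof}
The sum $Y$ involves only primes $p\leq\sqrt y\leq X^{1/5}$, so the first claim follows from Lemma \ref{squares} and \eqref{mertens}.

For $1\leq j\leq2n$, use \eqref{split} with $j_1,j_2\leq n$. Theorem \ref{traceF}(b) and Lemma \ref{measure}(2) show that
\begin{equation}\label{Sj}
\bE_XS_j\to0\qquad(1\leq j\leq2n).
\end{equation}
If $n=1$ we are done, since $Z=S_1$, $Z^2=S_2+\pi_2$, and $\bE_X\pi_2\to\frac13$ by Lemma \ref{squares}.

Let $n\geq2$. Then $y\leq X^{1/5}$, so by Lemma \ref{squares}, $\pi_2$ is bounded and tends to $\frac13$ in probability. For $i\geq3$, we have $|\pi_i|\leq\pi_2\max_p|x_p|^{i-2}$, which tends to $0$ uniformly. Comparing \eqref{generating} with $\exp(Zt-t^2/6)$ gives
\[
S_j=3^{-j/2}\He_j(\sqrt3Z)+\sum_{i\leq j-2}\eta_{ij}Z^i,
\]
where the $\eta_{ij}$ are bounded and tend to $0$ in probability. In particular $S_{2n}\geq\frac12Z^{2n}-O(1)$, so $\bE_XZ^{2n}=O(1)$ by \eqref{Sj}. H\"older's inequality now gives $\bE_X|\eta_{ij}Z^i|\to0$ for $j\leq2n$. Hence
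\[
\bE_X\He_j(\sqrt3Z)\to0=\bE\He_j(\cN)\qquad(1\leq j\leq2n).
\]
These polynomials and the constants span all polynomials of degree at most $2n$.
\end{proof}

On $\cE(X)$ we have $0\leq r_E\leq\nu^{-1}+Y+Z+o(1)$, by \eqref{explicit}. Since $Y$ is bounded, $\bE_X(Y-\frac12)^{2n}\to0$. Lemma \ref{measure}(1), Minkowski's inequality and Proposition \ref{gaussian} give
\[
(1-\eps)\limsup_{X\to\infty}\frac1{|\cE(X)|}\sum_{E\in\cE(X)}r_E^{2n}\leq\bE\Big(\frac1\nu+\frac12+\frac\cN{\sqrt3}\Big)^{2n}.
\]
Let $\eps\to0$ and $\nu\to\frac7{18n}$, and expand the right side. \qed

\subsection{Proof of Theorem \ref{rank-dist}}
For part (1), let $0<x'<x$. Choose $\nu<\frac7{18n}$ with $\sqrt3(R-\frac12-\nu^{-1})>x'$. By \eqref{explicit}, there is $\eta>0$ such that, for large $X$, a curve in $\cE(X)$ with $r_E\geq R$ has either $\sqrt3Z\geq x'$ or $Y\geq\frac12+\eta$. The second event has probability tending to $0$.

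Let $f$ be a real polynomial of degree at most $n$ that is positive and non-decreasing on $[x',\infty)$. By Lemma \ref{measure}(1), Markov's inequality and Proposition \ref{gaussian},
\[
(1-\eps)P(r_E\geq R)\leq\limsup_{X\to\infty}\bP_X(\sqrt3Z\geq x')\leq\frac{\bE[f(\cN)^2]}{f(x')^2}.
\]
For $f(t)=t^n$, the right side is $(2n-1)!!\,x'^{-2n}$.

If $x$ exceeds every zero of $\He_n$, take $x'$ with the same property. The zeros of consecutive Hermite polynomials are real and interlace, so $\He_0,\dots,\He_n$ are positive and non-decreasing on $[x',\infty)$. As in the classical Chebyshev--Markov inequalities, we may then take
\[
f(t)=\sum_{j=0}^n\frac{\He_j(x')\He_j(t)}{j!}.
\]
By orthogonality $\bE[f(\cN)^2]=f(x')$, so the right side is $1/f(x')$. Letting $x'\to x$ and $\eps\to0$ proves (1).

For part (2), we need a comparison of $S_j$ with $Z^j$ that is uniform in $j$.

\begin{lemma}\label{newton}
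Suppose that $\pi_2\leq2$, that $|x_p|\leq R^{-1/2}$ for all $p>z$, and that $0\leq j\leq R$. If $|Z|\geq4\sqrt R$, then $S_j/Z^j\geq2^{-j}$. If $|Z|\leq4\sqrt R$, then $|S_j|\leq(5\sqrt R)^j$.
\end{lemma}

\begin{proof}
We have $S_0=1$. For $j\geq1$, differentiating \eqref{generating} gives Newton's identity
\[
S_j=\sum_{i=1}^j(-1)^{i-1}\frac{(j-1)!}{(j-i)!}\,\pi_iS_{j-i}.
\]
For $i\geq2$ we have $|\pi_i|\leq2R^{1-i/2}$ and $(j-1)!/(j-i)!\leq R^{i-1}$. Hence
\[
|S_j-ZS_{j-1}|\leq2\sum_{i=2}^jR^{i/2}|S_{j-i}|.
\]
The second claim follows by induction, since $\frac45+2\sum_{i\geq2}5^{-i}<1$. For the first, put $u_j=S_j/Z^j$ and suppose that $u_i\geq u_{i-1}/2>0$ for $1\leq i<j$. Then $u_{j-i}\leq2^{i-1}u_{j-1}$, and
\[
|u_j-u_{j-1}|\leq2\sum_{i\geq2}4^{-i}2^{i-1}u_{j-1}=\frac{u_{j-1}}2.
\]
So $u_j\geq u_{j-1}/2$, which completes the induction.
\end{proof}

We may assume that $\eps$ is small, that $R$ is large in terms of $\eps$, and that some curve in $\cE(X)$ has $r_E\geq R$. Then $X$ is large, and \eqref{explicit} with $y=\log X$ and $z=3$ shows that $R\ll\log X/\log\log X$. Fix any weight $w$, and now take
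\[
z=R,\qquad y=X^{1/((1-\eps)R)}.
\]
Then $y$ is large, so $\sum\kappa_p^2\leq\frac12$ by \eqref{mertens}. Thus the hypotheses of Lemma \ref{newton} hold at every point of $\bZ^2$, and $\|\alpha^{[j]}\|^2\leq1/j!$ for every $j$. By \eqref{explicit}, a curve with $r_E\geq R$ has $Z\geq\eps R/2\geq4\sqrt R$.

Let $j\leq R$ be even. By Lemma \ref{newton}, the function $S_j+(5\sqrt R)^j$ is non-negative on $\bZ^2$, and it is at least $(\eps R/4)^j$ at each of these curves. Therefore
\begin{equation}\label{markov}
X^{-5/6}\,|\{E\in\cE(X):r_E\geq R\}|\ll\Big(\frac4{\eps R}\Big)^j\Big((5\sqrt R)^j+|\av{S_j}_X|\Big).
\end{equation}
Choose
\[
j_1=2\Big\lfloor\frac{(1-2\eps)R}9\Big\rfloor,\qquad j_2=2\Big\lfloor\frac{5(1-2\eps)R}{18}\Big\rfloor,\qquad j=j_1+j_2.
\]
Then $y^{j_1}\leq X^{\frac29(1-\eps)}$ and $y^{j_2}\leq X^{\frac59(1-\eps)}$. By \eqref{split} and Theorem \ref{traceF}(a) with $\delta=2\eps/9$,
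\[
\av{S_j}_X\ll_\eps j_1!\,j_2!\,\|\alpha^{[j_1]}\|\,\|\alpha^{[j_2]}\|\leq\sqrt{j_1!\,j_2!}\leq R^{j/2}.
\]
So the right side of \eqref{markov} is $\ll_\eps(20/\eps)^RR^{-j/2}$. Since $j/2\geq\frac7{18}(1-2\eps)R-2$, this is $\ll_\eps R^{-(7/18-\eps)R}$. As $|\cE(X)|\gg X^{5/6}$, part (2) follows. \qed

\subsection{Proof of Theorem \ref{fields}}
Let $\cO$ be the ring of integers of $F$ and $\mathfrak d$ its different. Implied constants may depend on $F$. For $a,b\in\cO$, the naive height of $y^2=x^3+ax+b$ is
\[
(\Nm\mathfrak a)^{-12}\prod_{\sigma:F\to\mathbb C}\max(|\sigma a|^3,|\sigma b|^2),
\]
where $\mathfrak a$ is the integral ideal of largest norm with $a\in\mathfrak a^4$ and $b\in\mathfrak a^6$. There are $\asymp X^{5/6}$ isomorphism classes of height at most $X$; see \cite{Phi}.

By the finiteness of the class group and the unit theorem, each class has a model with $\mathfrak a$ in a fixed finite set, and with $|\sigma a|\ll X^{1/(3d)}$ and $|\sigma b|\ll X^{1/(2d)}$ for all $\sigma$. This model is minimal outside a fixed finite set of primes, in which we include the primes above $6$. The conductor has norm $O(X)$. We may assume that $R$ is large, and in particular larger than the norms of these primes. We fix $R$ and let $X\to\infty$.

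Define $\lambda(\mathfrak p)$ with the quadratic character of $\cO/\mathfrak p$. Define $\kappa_{\mathfrak p}$, $Y$, $Z$ and $S_j$ as before, with $\Nm\mathfrak p$ in place of $p$, and with $z=R$ and $y=X^{1/((1-\eps)R)}$. The prime ideal theorem gives \eqref{mertens}, and the explicit formula over $F$ (see \cite[\S3]{PS}) gives \eqref{explicit}. Let $w\geq0$ be a Schwartz function on $F\otimes\bR$ that is at least $1$ on a large ball and has compactly supported Fourier transform. Put
\[
\av f_X=X^{-5/6}\sum_{a,b\in\cO}w(aX^{-1/(3d)})\,w(bX^{-1/(2d)})\,f(a,b).
\]
Lemma \ref{newton} then gives \eqref{markov} for the curves over $F$.

Let $\fc\neq\cO$ be a squarefree ideal prime to $6$. The Fourier coefficients of $\lambda(\fc)$ are indexed by $h,k\in(\fc\mathfrak d)^{-1}$. By the calculation leading to \eqref{fourier}, they have modulus at most $1/\Nm\fc$ and vanish for $k=0$. Distinct points of a fractional ideal $\mathfrak b$ are at distance $\gg(\Nm\mathfrak b)^{1/d}$, so the ball of radius $t$ about $0$ contains $O(t^d/\Nm\mathfrak b)$ of its non-zero points. Poisson summation gives
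\[
\av{\lambda(\fc)}_X\ll\frac1{\Nm\fc}\Big(1+\frac{\Nm\fc}{X^{1/3}}\Big)\frac{\Nm\fc}{X^{1/2}}\ll X^{-5/18}\qquad\text{for }\Nm\fc\leq X^{5/9}.
\]
Take $j=2\lfloor5(1-2\eps)R/18\rfloor$, so that $y^j\leq X^{5/9}$. We have $S_j=j!\sum_\fc\alpha^{[j]}_\fc\lambda(\fc)$, a sum of $O(X^{5/9})$ terms, and $\|\alpha^{[j]}\|^2\leq1/j!$. By Cauchy--Schwarz, $\av{S_j}_X\ll\sqrt{j!}\leq R^{j/2}$. Now \eqref{markov} gives
\[
P_F(r_E\geq R)\ll(20/\eps)^RR^{-j/2}\ll_\eps R^{-(5/18-\eps)R},
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{BZ} S. Baier and L. Zhao, \emph{On the low-lying zeros of Hasse--Weil $L$-functions for elliptic curves}, Adv. Math. \textbf{219} (2008), 952--985.

\bibitem{BS} M. Bhargava and A. Shankar, \emph{The average size of the $5$-Selmer group of elliptic curves is $6$, and the average rank is less than $1$}, arXiv:1312.7859.

\bibitem{BSZ} M. Bhargava, C. Skinner and W. Zhang, \emph{A majority of elliptic curves over $\bQ$ satisfy the Birch and Swinnerton-Dyer conjecture}, arXiv:1407.1826.

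\bibitem{Bru} A. Brumer, \emph{The average rank of elliptic curves I}, Invent. Math. \textbf{109} (1992), 445--472.

\bibitem{CJ} P. J. Cho and K. Jeong, \emph{On the distribution of analytic ranks of elliptic curves}, arXiv:2003.09102.

\bibitem{Hea2} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{Hea} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. \textbf{122} (2004), 591--623.

\bibitem{HM} C. P. Hughes and S. J. Miller, \emph{Low-lying zeros of $L$-functions with orthogonal symmetry}, Duke Math. J. \textbf{136} (2007), 115--172.

\bibitem{OA} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint (2026), github.com/openai/math.

\bibitem{Phi} T. Phillips, \emph{Average analytic ranks of elliptic curves over number fields}, Forum Math. Sigma \textbf{13} (2025).

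\bibitem{PS} T. Phillips and S. Sharma, \emph{Upper bounds for moments of analytic ranks of elliptic curves over number fields}, arXiv:2607.15998.

\bibitem{SSS} J. P. Schmidt, A. Siegel and A. Srinivasan, \emph{Chernoff--Hoeffding bounds for applications with limited independence}, SIAM J. Discrete Math. \textbf{8} (1995), 223--250.

\bibitem{Y} M. P. Young, \emph{Low-lying zeros of families of elliptic curves}, J. Amer. Math. Soc. \textbf{19} (2006), 205--250.

\bibitem{Y2} M. P. Young, \emph{On the non-vanishing of elliptic curve $L$-functions at the central point}, Proc. London Math. Soc. (3) \textbf{93} (2006), 1--42.

\end{thebibliography}
\end{document}
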